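\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\let\phi=\varphi
\def\lra{\longrightarrow}
\def\EE{\mathbb E}
\def\PP{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\redge}{r_{\mathrm{edge}}}

\begin{document}

\title[Ramsey number of edge-ordered degenerate graphs]
{On the Ramsey number of edge-ordered degenerate graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The edge-ordered Ramsey number of an edge-ordered graph $F$ is the least order of an edge-ordered graph in which no red/blue colouring of the edges avoids a monochromatic order-preserving copy of $F$. We show that for almost every edge-ordering of $K_{2,n}$ this number exceeds $n\cdot 2^{c(\log n)^{1/3}}$, where $c>0$ is an absolute constant. Hence the Burr--Erd\H os conjecture on graphs of bounded degeneracy does not extend to edge-ordered graphs. This settles a problem left open by Fox and Li.
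\end{abstract}

\maketitle

\section{Introduction and Results}

An \emph{edge-ordered graph} is a graph together with a linear order on its edge set. A \emph{copy} of an edge-ordered graph $F$ in an edge-ordered graph $G$ is a subgraph of $G$ admitting an isomorphism to $F$ that preserves the order of the edges. We write $G\lra F$ if, however the edges of $G$ are coloured red and blue, some copy of $F$ is monochromatic. Balko and Vizer~\cite{BV} introduced the \emph{edge-ordered Ramsey number}
\[
	\redge(F)=\min\{|V(G)|\colon G\lra F\}\,.
\]
Adding edges to $G$ preserves the relation $G\lra F$, so one may restrict the minimum to complete graphs. Note that the order on the edges of $G$ may be tailored to $F$.

Balko and Vizer showed that $\redge(F)$ is always finite. Fox and Li~\cite{FL} proved that every edge-ordered graph $F$ on $n$ vertices satisfies $\redge(F)\le 2^{O(n^2\log^2n)}$.

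For sparse graphs one expects much smaller values. Recall that a graph is \emph{$d$-degenerate} if each of its subgraphs has a vertex of degree at most $d$. Burr and Erd\H os~\cite{BE} conjectured that for fixed $d$ the ordinary Ramsey number of a $d$-degenerate graph is linear in its order. Chv\'atal, R\"odl, Szemer\'edi, and Trotter~\cite{CRST} established this for graphs of bounded maximum degree (see Dragani\'c and Sudakov~\cite{DS} for the dependence on the degree), and the full conjecture was proved by Lee~\cite{Lee}. If the vertices are ordered instead of the edges, then the corresponding statement fails badly. Balko, Cibulka, Kr\'al, and Kyn\v cl~\cite{BCKK} and, independently, Conlon, Fox, Lee, and Sudakov~\cite{CFLS} found vertex-ordered matchings with superpolynomial Ramsey numbers. This cannot happen for edge-orderings, since Fox and Li~\cite{FL} obtained
\begin{equation}\label{eq:FL}
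	\redge(F)\le n^{O(d\log(d+1))}
\end{equation}
for every $d$-degenerate edge-ordered graph $F$ on $n$ vertices. They left open whether the right-hand side can be replaced by a linear function of $n$, that is, whether the Burr--Erd\H os conjecture holds for edge-ordered graphs.

We show that it fails already for $d=2$. Our examples are edge-orderings of the complete bipartite graph $K_{2,n}$, which is $2$-degenerate and planar. The main result says that in a host of nearly linear order all copies of a typical such ordering can be destroyed by deleting a graph of small maximum degree.

\begin{thm}\label{thm:main}
	Let $L=L(n)=2^{\frac14(\log_2n)^{1/3}}$. A uniformly random edge-ordering $F$ of $K_{2,n}$ has a.a.s.\ the following property. Every edge-ordered graph $G$ on at most $Ln$ vertices has a subgraph $B$ with $\Delta(B)\le n/L$ that shares an edge with every copy of $F$ in $G$.
\end{thm}

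Colour the edges of $B$ blue and all other edges of $G$ red. Then there is no red copy of $F$. There is no blue copy either, because $F$ has vertices of degree $n$. This gives the announced lower bound.

\begin{cor}\label{cor:main}
	Almost every edge-ordering $F$ of $K_{2,n}$ satisfies
	\[
		\redge(F)> n\cdot 2^{\frac14(\log_2n)^{1/3}}\,.
	\]
\end{cor}

In particular, no bound of the form $n(\log n)^{O(1)}$ holds for $2$-degenerate edge-ordered graphs. A large gap to~\eqref{eq:FL} remains. We do not obtain a lower bound of the form $n^{1+c}$, and we have not tried to optimise the constant $1/4$. Moreover, our proof needs the two vertices of large degree, and it does not decide whether edge-ordered graphs of bounded maximum degree have linear Ramsey numbers.

The proof splits $F$ into many random pieces, only a few of which fit into any given small part of the host, and it colours a sparse set of edges blue. This idea goes back to the lower bounds on size-Ramsey numbers of R\"odl and Szemer\'edi~\cite{RSz} and of Tikhomirov~\cite{Ti}. In their setting the host is sparse, and one can select a single rare piece and destroy all its copies. Our host may be complete, and each of its vertices can be paired with about $Ln$ others to form the small vertex class of $K_{2,n}$. We therefore select the blue edges at a vertex without looking at its partner, by deleting random intervals of many different lengths. The bound $n\cdot 2^{c(\log n)^{1/3}}$ arises because each of these lengths costs the host a factor of two.

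\section{Preliminaries}

For a positive integer $k$ we set $[k]=\{1,\dots,k\}$. The degree of a vertex $v$ in a graph $G$ is denoted by $d_G(v)$ and the maximum degree by $\Delta(G)$. Logarithms without a subscript are natural. A sequence of events holds \emph{asymptotically almost surely} (\emph{a.a.s.}) if their probabilities converge to $1$ as $n\to\infty$.

Let $\tau$ be a permutation of $[k]$ and let $\sigma$ be a permutation of $[\ell]$. An \emph{occurrence} of $\tau$ in $\sigma$ is a strictly increasing map $\phi\colon[k]\to[\ell]$ such that
\[
	\sigma(\phi(a))<\sigma(\phi(a'))\quad\Longleftrightarrow\quad\tau(a)<\tau(a')
\]
for all $a$, $a'\in[k]$. If there is such a map, then $\sigma$ \emph{contains} $\tau$. The occurrence \emph{avoids} a set $Z\subseteq[\ell]$ if its image is disjoint from $Z$. For a nonempty set $X\subseteq[\ell]$ we write $\sigma[X]$ for the unique permutation of $[|X|]$ having an occurrence in $\sigma$ with image $X$.

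We need Chernoff's inequality for sums of bounded random variables. The following form is obtained from~\cite[Theorem~2.3]{McD} by rescaling and, for the second part, by adding constant summands.

\begin{thm}[Chernoff's inequality]\label{thm:chernoff}
	Let $w$, $\mu>0$ and let $X$ be a sum of finitely many independent random variables with values in $[0,w]$.
	\begin{enumerate}[label=\upshape({\itshape\roman*\,})]
	\item\label{it:low} If $\EE[X]\ge\mu$, then $\PP(X\le\mu/2)\le\exp\big(-\mu/(8w)\big)$.
	\item\label{it:up} If $\EE[X]\le\mu$, then $\PP(X\ge2\mu)\le\exp\big(-\mu/(3w)\big)$.\qed
	\end{enumerate}
\end{thm}

\section{Properties of random permutations}\label{sec:perm}

Throughout the rest of the paper $n$ is sufficiently large and
\begin{equation}\label{eq:mM}
	m=\big\lceil n^{3/4}\big\rceil
	\qquad\text{and}\qquad
	M=\lfloor n/m\rfloor\,.
\end{equation}
In particular, we have $n^{1/4}/2\le M\le m$ and $n\le 2Mm$. For $i\in[M]$ we call
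\[
	I_i=\{(i-1)m+1,\dots,im\}\subseteq[n]
\]
the \emph{$i$th block}. We use only one property of a random permutation: a permutation that contains the patterns of many of its blocks has to be long.

\begin{dfn}\label{dfn:diverse}
	A permutation $\pi$ of $[n]$ is \emph{diverse} if for every positive integer $\ell\le m^{3/2}$ and every permutation $\sigma$ of $[\ell]$ there are at most $6\ell/m$ indices $i\in[M]$ such that $\sigma$ contains $\pi[I_i]$.
\end{dfn}

The next lemma is a variant of the usual counting bound for permutations containing many patterns (see, e.g., Arratia~\cite{Ar}).

\begin{lemma}\label{lem:diverse}
	A uniformly random permutation $\pi$ of $[n]$ is a.a.s.\ diverse.
\end{lemma}

\begin{proof}
	The distribution of $\pi$ does not change if we permute the positions inside each block. Hence $\pi[I_1],\dots,\pi[I_M]$ are independent, uniformly distributed permutations of $[m]$.

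	For $\ell<m$ there is nothing to show. Fix $\ell$ with $m\le\ell\le m^{3/2}$ and a permutation $\sigma$ of $[\ell]$. Since $\sigma$ contains at most $\binom{\ell}{m}$ permutations of $[m]$, the probability $q$ that it contains $\pi[I_i]$ satisfies
	\[
		q\le\frac{1}{m!}\binom{\ell}{m}
		\le\frac{\ell^m}{(m!)^2}
		\le\Big(\frac{e^2\ell}{m^2}\Big)^m
		\le\big(e^2m^{-1/2}\big)^m\,.
	\]
	As $M\le m$ and $m$ is large, it follows that $Mq\le m^{-m/3}$. Set $j=\lfloor6\ell/m\rfloor+1$. By independence, the probability that $\sigma$ contains $\pi[I_i]$ for at least $j$ indices $i$ is at most
	\[
		(Mq)^j\le m^{-jm/3}\le m^{-2\ell}\,.
	\]
	There are $\ell!\le m^{3\ell/2}$ choices for $\sigma$. Consequently, $\pi$ fails to be diverse with probability at most $\sum_{\ell\ge m}m^{-\ell/2}=o(1)$.
\end{proof}

\section{Technical lemma}\label{sec:tlemma}

In this section we define a sparse random set of positions that, for any fixed permutation of nearly linear length, is likely to meet all occurrences of a diverse permutation. We work with the parameters
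\begin{equation}\label{eq:par}
	h=\Big\lfloor\tfrac13(\log_2n)^{1/3}\Big\rfloor\,,\qquad
	K=2^{h-6}\,,\qquad
	p=2^{1-2h}\,,\qquad
	b=2^{3h^2}\,,
\end{equation}
and we let $N$ be the smallest multiple of $b^h$ with $N\ge Kn$. Since $b^h=2^{3h^3}$ and $1\le K=n^{o(1)}$, we have
\begin{equation}\label{eq:N}
	b^h\le n^{1/9}\,,\qquad
	N\le2Kn\le m^{3/2}\,,
	\qquad\text{and}\qquad
	\frac{6N}{m}\le24KM\,.
\end{equation}
Moreover, $\log n\le27(h+1)^3$ and $2^{2h^2}=n^{o(1)}$ imply for large $n$ that
\begin{equation}\label{eq:large}
	2^{h^2-h}\ge15\log n
	\qquad\text{and}\qquad
	2^{-2h^2}\cdot\frac M2>b^h\,.
\end{equation}

\begin{dfn}\label{dfn:Z}
	For $s\in\{0,\dots,h\}$ let $\cC_s$ be the partition of $[N]$ into $b^s$ intervals of equal length, ordered from left to right.
	\begin{enumerate}[label=\upshape({\itshape\alph*\,})]
	\item The members of $\cC_s$ are the \emph{cells of level $s$}. For $s<h$ every such cell is the union of $b$ cells of level $s+1$, which are its \emph{children}.
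	\item We \emph{mark} every cell of the levels $1,\dots,h$ independently with probability $p$, and we denote the union of the marked cells by $Z$.
	\end{enumerate}
\end{dfn}

The distribution of $Z$ depends only on $n$. In Section~\ref{sec:pmain} this will allow us to use the same set for many permutations at once.

\begin{lemma}\label{lem:tech}
	Let $\pi$ be a diverse permutation of $[n]$ and let $\sigma$ be any permutation of $[N]$. Then the probability that some occurrence of $\pi$ in $\sigma$ avoids $Z$ is at most $n^{-3}$.
\end{lemma}

\begin{proof}
	We follow the blocks of an occurrence from the coarsest level to the finest one. At every level a proportion of about $p$ of the blocks under consideration finds its best cell marked, and loses at least half of the places where it could go. The halving argument is the one familiar from heavy path decompositions of trees~\cite{ST}.

	\medskip
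	\noindent\textbf{Locations.}
	A \emph{location} of an index $i\in[M]$ is a cell $C\in\cC_h$ such that $\sigma[C]$ contains $\pi[I_i]$. For a cell $C$ of any level let $\lambda_i(C)$ be the number of locations of $i$ that are subsets of $C$. If $\lambda_i(C)\ge1$, then $\sigma[C]$ contains $\pi[I_i]$. Since $\pi$ is diverse, we infer from~\eqref{eq:N} that
	\begin{equation}\label{eq:load}
		\big|\{i\in[M]\colon\lambda_i(C)\ge1\}\big|
		\le\frac{6|C|}{m}
		\le\frac{24KM}{b^s}
		\qquad\text{for every }C\in\cC_s\,.
	\end{equation}
	Summing~\eqref{eq:load} over the cells of level $h$ gives $\sum_{i\in[M]}\lambda_i([N])\le24KM$. Hence the set
	\[
		A_0=\big\{i\in[M]\colon\lambda_i([N])\le48K\big\}
	\]
	has at least $M/2$ elements.

	For every $i\in[M]$ and every cell $C$ of level less than $h$ we fix a child $C^{(i)}$ of $C$ on which $\lambda_i$ is maximal. The values of $\lambda_i$ on the children of $C$ add up to $\lambda_i(C)$. Thus $\lambda_i(C)\ge1$ implies $\lambda_i(C^{(i)})\ge1$, and
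	\begin{equation}\label{eq:half}
		\lambda_i(D)\le\tfrac12\lambda_i(C)
		\qquad\text{for every child }D\ne C^{(i)}\text{ of }C\,.
	\end{equation}
	None of these objects depends on the marks. We say that $i$ is \emph{obstructed in $C$} if $\lambda_i(C)=0$ or if $C^{(i)}$ is marked.

	\medskip
	\noindent\textbf{Routes.}
	A \emph{route of level $s$} is a non-decreasing map $f\colon[M]\to\cC_s$. Such a map is determined by the sizes of its $b^s$ fibres, so the number of routes of level $s$ is at most
	\begin{equation}\label{eq:routes}
		(M+1)^{b^s}\le n^{b^s}\,.
	\end{equation}
	If $g$ is a route of level $s+1$, then replacing every value of $g$ by the cell of level $s$ that contains it yields a route of level $s$, the \emph{parent} of $g$.

	We assign a random set $A(f)\subseteq[M]$ to every route $f$, by recursion on the level. For the only route $f$ of level $0$ we set $A(f)=A_0$. If $A(f)$ is defined for a route $f$ of level $s<h$, then we let
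	\[
		A^+(f)=\big\{i\in A(f)\colon i\text{ is obstructed in }f(i)\big\}
	\]
	and we set $A(g)=A^+(f)$ for every route $g$ with parent $f$. Note that for a route $f$ of level $s$ the set $A(f)$ is determined by the marks on the levels $1,\dots,s$.

	For $s\in\{0,\dots,h\}$ put
	\[
		a_s=\Big(\frac p2\Big)^s\cdot\frac M2=2^{-2hs}\cdot\frac M2
	\]
	and let $\cE_s$ be the event that $|A(f)|\ge a_s$ for all routes $f$ of level $s$. The event $\cE_0$ always holds. We claim that
	\begin{equation}\label{eq:step}
		\PP(\cE_s\smallsetminus\cE_{s+1})\le n^{-4}
		\qquad\text{for every }s\in\{0,\dots,h-1\}\,.
	\end{equation}

	To see this, condition on any outcome of the marks on the levels $1,\dots,s$ for which $\cE_s$ holds, and fix a route $f$ of level $s$. Let $z$ be the number of indices $i\in A(f)$ with $\lambda_i(f(i))=0$. For $D\in\cC_{s+1}$ let $w_D$ be the number of indices $i\in A(f)$ with $\lambda_i(f(i))\ge1$ and $f(i)^{(i)}=D$, and let $\xi_D$ be the indicator of the event that $D$ is marked. Then
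	\[
		|A^+(f)|=z+\sum_{D\in\cC_{s+1}}w_D\,\xi_D
		\qquad\text{and}\qquad
		z+\sum_{D\in\cC_{s+1}}w_D=|A(f)|\ge a_s\,.
	\]
	Under our conditioning the numbers $z$ and $w_D$ are fixed, while the variables $\xi_D$ are independent with mean $p$. Every index counted by $w_D$ satisfies $\lambda_i(D)\ge1$, so~\eqref{eq:load} gives
	\[
		w_D\le w:=\frac{24KM}{b^{s+1}}\,.
	\]
	Moreover, $w\ge1$ by~\eqref{eq:large}. Writing $z$ as a sum of ones, we see that $|A^+(f)|$ is a sum of independent random variables with values in $[0,w]$, and its expectation is at least $pa_s=2a_{s+1}$. Using $192K=3\cdot2^h$, $s+1\le h$, and~\eqref{eq:large}, we obtain
	\[
		\frac{2a_{s+1}}{8w}
		=\frac{2^{-2h(s+1)}\,b^{s+1}}{192K}
		\ge\frac{2^{h^2-h}}{3}\,b^s
		\ge5b^s\log n\,.
	\]
	By Theorem~\ref{thm:chernoff}~\ref{it:low}, the conditional probability that $|A^+(f)|<a_{s+1}$ is therefore at most $n^{-5b^s}$. In view of~\eqref{eq:routes}, the union bound over all routes $f$ of level $s$ proves~\eqref{eq:step}. Consequently, $\cE_h$ fails with probability at most $hn^{-4}\le n^{-3}$.

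	\medskip
	\noindent\textbf{Excluding occurrences.}
	It remains to show that no occurrence of $\pi$ in $\sigma$ avoids $Z$ when $\cE_h$ holds. Suppose that $\phi\colon[n]\to[N]$ is such an occurrence. For $s\in\{0,\dots,h\}$ and $i\in[M]$ let $f_s(i)$ be the cell of level $s$ containing $\phi(\min I_i)$. Since $\phi$ is increasing, $f_s$ is a route of level $s$, and $f_s$ is the parent of $f_{s+1}$ for every $s<h$. In particular,
	\[
		A_0=A(f_0)\supseteq A(f_1)\supseteq\dots\supseteq A(f_h)\,.
	\]
	Since $\phi$ avoids $Z$, none of the cells $f_s(i)$ is marked.

	Consider any $i\in A(f_h)$. For every $s<h$ this index is obstructed in $f_s(i)$. So either $\lambda_i(f_s(i))=0$, or the cell $f_s(i)^{(i)}$ is marked and hence different from $f_{s+1}(i)$. In the first case trivially, and in the second case by~\eqref{eq:half}, we get
	\[
		\lambda_i\big(f_{s+1}(i)\big)\le\tfrac12\lambda_i\big(f_s(i)\big)\,.
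	\]
	As $i\in A_0$, it follows that
	\[
		\lambda_i\big(f_h(i)\big)\le48K\cdot2^{-h}=\tfrac34\,.
	\]
	Thus $f_h(i)$ is not a location of $i$. On the other hand, $\sigma[\phi(I_i)]=\pi[I_i]$. Hence $\phi(I_i)$ is not a subset of $f_h(i)$, which means that
	\[
		\phi(\min I_i)\le\max f_h(i)<\phi(\max I_i)\,.
	\]
	The intervals $[\phi(\min I_i),\phi(\max I_i)]$ with $i\in[M]$ are pairwise disjoint, so the cells $f_h(i)$ with $i\in A(f_h)$ are distinct. We conclude that
	\[
		2^{-2h^2}\cdot\frac M2=a_h\le|A(f_h)|\le b^h\,,
	\]
	which contradicts~\eqref{eq:large}.
\end{proof}

\section{Proof of the main result}\label{sec:pmain}

We now deduce Theorem~\ref{thm:main} from Lemmas~\ref{lem:diverse} and~\ref{lem:tech}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	We first associate a permutation with $F$. Then we choose the subgraph $B$ at random and verify that with positive probability it has both required properties.

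	\medskip
	\noindent\textbf{Constants.}
	Let $n$ be sufficiently large and let $h$, $K$, $p$, $b$, and $N$ be as in Section~\ref{sec:tlemma}. Since $\log_2L\le\frac34(h+1)$, we have
	\begin{equation}\label{eq:L}
		L\le K
		\qquad\text{and}\qquad
		4hpN\le8hpKn=h\,2^{-h-2}\,n\le\frac nL\,.
	\end{equation}

	\medskip
	\noindent\textbf{The permutation of $F$.}
	Let $x$ and $y$ be the two vertices of degree $n$ in $F$. Enumerate the other vertices as $z_1,\dots,z_n$ in such a way that $xz_1<\dots<xz_n$, and let $\pi(a)$ be the rank of $yz_a$ among the edges incident with $y$. The orders induced on the edges at $x$ and on the edges at $y$ are independent and uniformly distributed. Hence $\pi$ is a uniformly random permutation of $[n]$, and by Lemma~\ref{lem:diverse} it is a.a.s.\ diverse. From now on we fix an edge-ordering $F$ for which $\pi$ is diverse, and an edge-ordered graph $G$ on at most $Ln\le N$ vertices.

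	\medskip
	\noindent\textbf{Choosing $B$.}
	For every vertex $u$ of $G$ let $e_{u,1}<\dots<e_{u,d_G(u)}$ be the edges incident with $u$. Let $(Z_u)_{u\in V(G)}$ be independent copies of the random set $Z$ from Definition~\ref{dfn:Z}, each generated by its own marks. We set
	\[
		B_u=\big\{e_{u,j}\colon j\in Z_u\text{ and }j\le d_G(u)\big\}
	\]
	and we let $B$ be the spanning subgraph of $G$ with edge set $\bigcup_{u\in V(G)}B_u$.

	\medskip
	\noindent\textbf{The degrees of $B$.}
	Fix a vertex $v$. Let $X_v$ be the total length of the cells marked in the choice of $Z_v$ plus the number of neighbours $u$ of $v$ with $uv\in B_u$. Clearly, $d_B(v)\le X_v$. The first term has expectation $hpN$. Every element of $[N]$ belongs to $Z_u$ with probability at most $hp$, so the second term has expectation at most $hpN$ as well. Moreover, $X_v$ is a sum of independent random variables with values in $[0,N/b]$, one for every cell of positive level and one for every neighbour of $v$. Theorem~\ref{thm:chernoff}~\ref{it:up} with $\mu=2hpN$, together with~\eqref{eq:L}, yields
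	\begin{equation}\label{eq:deg}
		\PP\big(d_B(v)>n/L\big)
		\le\PP(X_v\ge4hpN)
		\le\exp(-2hpb/3)
		\le n^{-3}\,,
	\end{equation}
	where the last step uses $pb\ge2^{h^2}$ and~\eqref{eq:large}.

	\medskip
	\noindent\textbf{The copies of $F$.}
	For every ordered pair $(u,v)$ of distinct vertices of $G$ we fix a permutation $\sigma_{u,v}$ of $[N]$, depending only on $G$, with the following property. Whenever $z$ and $z'$ are common neighbours of $u$ and $v$ with $uz=e_{u,j}$ and $uz'=e_{u,j'}$, we have
	\[
		\sigma_{u,v}(j)<\sigma_{u,v}(j')\quad\Longleftrightarrow\quad vz<vz'\,.
	\]
	Such a permutation exists, since the condition only prescribes a linear order on a subset of $[N]$.

	Suppose that some copy of $F$ in $G$ has no edge in $B$, and let $u$ and $v$ be the images of $x$ and $y$. For $a\in[n]$ let $e_{u,\phi(a)}$ be the image of the edge $xz_a$. The copy preserves the order of the edges at $x$, so $\phi\colon[n]\to[N]$ is strictly increasing. It also preserves the order of the edges at $y$, so $\phi$ is an occurrence of $\pi$ in $\sigma_{u,v}$. Finally, $\phi$ avoids $Z_u$, because the copy has no edge in $B_u$. By Lemma~\ref{lem:tech}, for a fixed pair $(u,v)$ such an occurrence exists with probability at most $n^{-3}$.

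	Combining this with~\eqref{eq:deg}, we see that the probability that $\Delta(B)>n/L$ or that $B$ misses some copy of $F$ is at most
	\[
		\big(Ln+(Ln)^2\big)\,n^{-3}<1\,.
	\]
	Hence some choice of $B$ has both required properties.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar}
R.~Arratia, \emph{On the Stanley--Wilf conjecture for the number of permutations avoiding a given pattern}, Electron. J. Combin. \textbf{6} (1999), Note~N1.

\bibitem{BCKK}
M.~Balko, J.~Cibulka, K.~Kr\'al, and J.~Kyn\v cl, \emph{Ramsey numbers of ordered graphs}, Electron. J. Combin. \textbf{27} (2020), Paper~1.16.

\bibitem{BV}
M.~Balko and M.~Vizer, \emph{Edge-ordered Ramsey numbers}, European J. Combin. \textbf{87} (2020), 103100.

\bibitem{BE}
S.~A. Burr and P.~Erd\H os, \emph{On the magnitude of generalized Ramsey numbers for graphs}, Infinite and finite sets, Vol.~I, Colloq. Math. Soc. J\'anos Bolyai, vol.~10, North-Holland, 1975, pp.~215--240.

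\bibitem{CRST}
V.~Chv\'atal, V.~R\"odl, E.~Szemer\'edi, and W.~T. Trotter, Jr., \emph{The Ramsey number of a graph with bounded maximum degree}, J. Combin. Theory Ser.~B \textbf{34} (1983), 239--243.

\bibitem{CFLS}
D.~Conlon, J.~Fox, C.~Lee, and B.~Sudakov, \emph{Ordered Ramsey numbers}, J. Combin. Theory Ser.~B \textbf{122} (2017), 353--383.

\bibitem{DS}
N.~Dragani\'c and B.~Sudakov, \emph{Ramsey numbers of sparse graphs: the power of many cliques}, arXiv:2612.02430 (2026).

\bibitem{FL}
J.~Fox and R.~Li, \emph{On edge-ordered Ramsey numbers}, Random Structures Algorithms \textbf{57} (2020), 1174--1204.

\bibitem{Lee}
C.~Lee, \emph{Ramsey numbers of degenerate graphs}, Ann. of Math. (2) \textbf{185} (2017), 791--829.

\bibitem{McD}
C.~McDiarmid, \emph{Concentration}, Probabilistic methods for algorithmic discrete mathematics, Algorithms Combin., vol.~16, Springer, 1998, pp.~195--248.

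\bibitem{RSz}
V.~R\"odl and E.~Szemer\'edi, \emph{On size Ramsey numbers of graphs with bounded degree}, Combinatorica \textbf{20} (2000), 257--262.

\bibitem{ST}
D.~D. Sleator and R.~E. Tarjan, \emph{A data structure for dynamic trees}, J. Comput. System Sci. \textbf{26} (1983), 362--391.

\bibitem{Ti}
K.~Tikhomirov, \emph{On bounded degree graphs with large size-Ramsey numbers}, Combinatorica \textbf{44} (2024), 9--14.

\end{thebibliography}

\end{document}
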